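\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fz}{\mathfrak{z}}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\rad}{rad}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\CP}{\mathrm{CP}}
\newcommand{\EZ}{\mathrm{EZ}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\UP}{\mathrm{UP}}
\newcommand{\Pt}{\mathrm{Pt}}
\newcommand{\DPR}{\mathrm{DPR}}
\newcommand{\EPP}{\mathrm{EPP}}
\renewcommand{\phi}{\varphi}

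\title{Decidability of the theory of modules over arithmetical rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which recursive arithmetical rings have decidable theory of modules. The theory is Turing equivalent to the join of four sets, each defined by conditions on at most two prime ideals, and none of the four can be omitted. This extends Gregory's characterization for Pr\"ufer domains to rings with zero divisors. For valuation rings the criterion reduces to the recursivity of the prime radical relation.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The decision problem for the theory $T_R$ of modules over a Pr\"ufer domain $R$ was solved in stages. Puninski, Puninskaya and Toffalori \cite{PPT} treated valuation domains with dense archimedean value group. Gregory \cite{Gre15} showed that, for any recursive valuation domain, decidability amounts to the recursivity of the prime radical relation $a\in\rad(bR)$. Gregory, L'Innocente, Puninski and Toffalori \cite{GLPT} settled B\'ezout domains with infinite residue fields, using a double prime radical relation $\DPR(R)$. Gregory, L'Innocente and Toffalori \cite{GLT} settled B\'ezout domains with dense value groups, and gave sufficient conditions for Pr\"ufer domains with dense value groups. Finally Gregory \cite{Gre23} proved that a recursive Pr\"ufer domain has decidable theory of modules if and only if $\DPR(R)$ and two further sets, $\EPP(R)$ and $X(R)$, are recursive. Among rings with zero divisors, commutative von Neumann regular rings were treated by Point and Prest \cite{PP}, and some uniserial rings with infinite residue field were considered by Puninski \cite{Pun95}.

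Here we solve the problem for all \emph{arithmetical} rings. These are the commutative rings whose localizations at prime ideals are \emph{valuation rings}, that is, rings whose ideals form a chain. They include Pr\"ufer domains, B\'ezout rings, commutative regular rings and all their quotients. They are exactly the commutative rings whose lattice of pp-$1$-formulae is distributive \cite[3.1]{EH}. Some intermediate reductions in \cite{Gre23} are carried out in this generality, but the characterization there is for domains.

By the Baur--Monk theorem, one must decide which finite systems of conditions on the sizes of quotients of pp-subgroups are satisfiable. The proofs in \cite{GLT,Gre23} transform such a system, step by step, into simpler ones. We proceed differently. Since $T_R$ is recursively enumerable (r.e.), it suffices to \emph{enumerate} the satisfiable sentences. For this it is enough to look at one uniserial module at a time, and to find a finite certificate that some module has the same invariants up to a given bound. Enumeration arguments of this kind go back at least to Ziegler \cite[\S 9]{Zi}. Our certificates come from his theorem on minimal pairs. The proof does not use the decidability theorems listed above.

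For a prime power $q$, a \emph{$q$-point} of $R$ is the kernel of a ring homomorphism $R\to\F_q$. Two non-units $u,v$ of a ring $V$ form an \emph{exact pair of zero divisors} if $\ann(u)=vV$ and $\ann(v)=uV$. The criterion involves four sets.
\begin{itemize}
\item $\CP(R)$ (comparable primes) consists of the $(a,b,c,d,u)\in R^5$ for which there are primes $\fp\subseteq\fq$ with $a\notin\fp$, $b\in\fp$, $c\notin\fq$, $d\in\fq$, and $u\neq0$ in $R_\fp$.
\item $\EZ(R)$ (exact zero divisors) consists of the $(a,b,u,v)\in R^4$ with $uv=0$ for which there is a prime $\fp$ such that $a\notin\fp$, $b\in\fp$, and $u,v$ form an exact pair of zero divisors of $R_\fp$.
\item $\FP(R)$ (finite points) consists of the $(q,d,u,v)$ for which there is a $q$-point $\fm$ such that $d\in\fm$, both $u$ and $v$ are non-zero in $R_\fm$, and $\fm\cdot\ann(u)\subseteq vR_\fm$ holds in $R_\fm$.
\item $\UP(R)$ (uniformized points) consists of the $(q,d,e,a,b,u)$ for which there are a $q$-point $\fm$ and a prime $\fp\subseteq\fm$ with $d\in\fm$, $e\in\fm\setminus\fm^2$, $a\notin\fp$, $b\in\fp$, and $u\neq0$ in $R_\fp$.
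\end{itemize}
Primes as in these definitions will be called \emph{witnesses}. The set $\CP(R)$ is modelled on $\DPR(R)$, and $\FP(R)$ and $\UP(R)$ play roles like those of the set $\mathrm{PP}(R)$ of \cite{GLT} and of $X(R)$. Unlike $\mathrm{PP}(R)$, they refer to a single maximal ideal.

\medskip\noindent
{\bfseries Theorem \ref{main}.} \textit{Let $R$ be a recursive arithmetical ring. Then $T_R$ is Turing equivalent to the join of $\CP(R)$, $\EZ(R)$, $\FP(R)$ and $\UP(R)$. In particular, $T_R$ is decidable if and only if these four sets are recursive.}
\medskip

For Pr\"ufer domains this gives a new form of Gregory's criterion (Theorem \ref{prufer}). It also shows that the criterion of \cite{Gre15} survives unchanged in the presence of zero divisors.

\medskip\noindent
{\bfseries Theorem \ref{valuation}.} \textit{A recursive valuation ring has decidable theory of modules if and only if its prime radical relation is recursive.}
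\medskip

The list of four sets cannot be shortened.

\medskip\noindent
{\bfseries Theorem \ref{independent}.} \textit{For each of the four sets there is a recursive B\'ezout ring for which that set is not recursive and the other three are.}
\medskip

Two of the examples are domains (Theorem \ref{domains}). The first shows that the prime radical relation does not govern decidability over B\'ezout domains, even with infinite residue fields. The second concerns a remark in the introduction of \cite{Gre23}. For dense value groups, $T_R$ is decidable as soon as one can decide inclusions between Ziegler basic open sets and the theories of modules of each finite size. Gregory remarks that this does not appear to hold for all Pr\"ufer domains. We show that it fails, so $X(R)$ cannot be dropped from her theorem.

We prove nothing about commutative rings that are not arithmetical. There the problem has a different character, already for finite rings; see \cite{PT}.

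Section \ref{prel} contains the background. In \S\ref{recur} we compute the four sets from $T_R$. Sections \ref{reduce} and \ref{prep} construct the certificates, \S\ref{mainsec} proves the main theorem and its consequences, and \S\ref{examples} gives the examples. Rings are commutative with $1\neq0$, and modules are unital right modules.

\section{Preliminaries}\label{prel}

Throughout \S\S\ref{prel}--\ref{mainsec}, $R$ is a recursive arithmetical ring. Thus $R$ is finite, or is indexed by $\N$ so that the ring operations are recursive. A sentence is \emph{satisfiable} if it holds in some $R$-module. The set of satisfiable sentences is Turing equivalent to $T_R$, and its complement is r.e.

For a pair $\pi=\phi/\psi$ of pp-$1$-formulae put $\pi(M)=\phi(M)/(\phi(M)\cap\psi(M))$. The module $M$ \emph{opens} $\pi$ if $\pi(M)\neq0$, and \emph{closes} it otherwise. An open pair is \emph{$M$-minimal} if no pp-subgroup lies strictly between $\phi(M)\cap\psi(M)$ and $\phi(M)$. The sizes $|\pi(M)|\in\N\cup\{\infty\}$ are the \emph{invariants} of $M$. They multiply over direct sums. Put
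\[
M[r]=\{x\in M: xr=0\},\quad \Ass M=\{r: M[r]\neq0\},\quad \Div M=\{r:Mr\neq M\}.
\]
We write sentences informally, for instance as $Md\neq0$, $M[u]\subseteq Mv$ or $r\in\Ass M$. A module is \emph{pp-uniserial} if it is non-zero and its pp-subgroups form a chain. These modules are the models of an r.e.\ theory $T^{\mathrm u}_R$.

\begin{fact}[{\cite[2.15, 2.18, 2.27, 4.36]{Pr}}]\label{BM}
Modulo $T_R$, every sentence is a Boolean combination of sentences $|\pi|\geq n$. Every module is elementarily equivalent to its pure injective hull, and also to a direct sum of indecomposable pure injective modules.
\end{fact}

\begin{fact}\label{arith}
Every indecomposable pure injective $R$-module is pp-uniserial and is a module over some localization $R_\fm$ at a prime \textup{(\cite[3.1]{EH}, \cite[3.3]{Pun}; see \cite[\S2]{Gre23})}. Over a valuation ring, every pp-$1$-formula is equivalent to a finite sum of formulae $a|x\wedge xb=0$, and a submodule $U\subseteq N$ is pure if $U\cap Nc=Uc$ for all $c$ \textup{(\cite{EH,Wa})}.
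\end{fact}

\begin{fact}[{\cite[4.4, 8.12]{Zi}}]\label{ziegler}
\textup{(a)} Let $x\neq0$ be an element of a pure injective module $H$. Suppose that whenever $x$ satisfies a sum of two pp-formulae, it satisfies one of them. Then $x$ lies in an indecomposable direct summand of $H$.

\textup{(b)} Let $N,N'$ be indecomposable pure injective modules such that $N'$ closes every pair closed by $N$. If $N'$ opens an $N$-minimal pair, then $N'\cong N$.
\end{fact}

If $M$ is a module over $V=R_\fm$, we freely use scalars from $V$. Each of them is a unit multiple of an element of $R$, so no new pp-subgroups arise. The ideal $\fm V$ is either non-zero and principal, or idempotent. In the second case each of its elements is a product of two of its elements. If $\fm$ is maximal, then $e\in\fm\setminus\fm^2$ means that $\fm V=eV\neq0$.

\begin{lemma}\label{rules}
Let $M$ be pp-uniserial. Then $\Ass M$ and $\Div M$ are prime ideals, and the following hold.
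\begin{enumerate}
\item $Mrs=Mr$ if and only if $Mr=0$ or $s\notin\Div M$.
\item $M[rs]=M[r]$ if and only if $Mr=0$ or $s\notin\Ass M$.
\item $Mrs\neq0$ if and only if $M[r]\subsetneq Ms$.
\item If $Mr\neq0$ and $s\notin\Ass M$, then $M[r]s=M[r]$.
\item If $Mr\neq0$, $s\notin\Div M$ and $xs\in Mr$, then $x\in Mr$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two sets are closed under addition because the $M[r]$, and the $Mr$, form chains. They are then clearly prime ideals. The left sides of (1), (2), (3) say respectively that $M=Ms+M[r]$, that $Mr\cap M[s]=0$, and that $Ms\not\subseteq M[r]$. So (1)--(3) follow from pp-uniseriality. In (4) and (5) we have $Mrs\neq0$. For (4), an element of $M[r]$ has the form $ys$ by (3), and $y\in M[rs]=M[r]$. For (5), $xs\in Mr=Mrs$ gives $x\in Mr+M[s]$, and $M[s]\subseteq Mr$ by (3).
\end{proof}

A \emph{chain module} is a non-zero $R$-module $U$ that is a uniserial module over some localization of $R$ at a prime. It is pp-uniserial, the primes $\Ass U$ and $\Div U$ are comparable, and $U$ is uniserial over the localization at $\fm(U)=\Ass U\cup\Div U$. The next lemma is due to Ziegler for valuation domains. For valuation rings the question is studied in \cite[\S4]{EH}. We include a proof for our countable rings.

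\begin{lemma}\label{chain}
Chain modules and indecomposable pure injective modules have the same complete theories.
\end{lemma}

\begin{proof}
Let $N$ be an indecomposable pure injective module over $V=R_\fm$. Suppose that $U\subseteq N$ is a uniserial $V$-submodule containing an element $x\neq0$ such that
\[
x\in Nr\ \Longrightarrow\ x\in Ur\qquad(r\in V).\tag{$*$}
\]
We claim that $U$ is pure, so that $N$ is its hull and $U\equiv N$. Let $0\neq y\in U\cap Nc$. If $x=yr$, then $x=y'cr$ with $y'\in U$, by $(*)$. As $y'cr=yr\neq0$, we have $y'c\notin y\fm V$, and so $y\in y'cV\subseteq Uc$. If instead $y=xr$, we may assume that $c=rt$, since otherwise $c$ divides $r$. Then $x\in Nt+N[r]$ and $x\notin N[r]$. So $x\in Nt$, whence $x\in Ut$ and $y\in Uc$. This proves the claim.

Given $N$, take any $x\neq0$. By countability there are $t_0,t_1,\ldots\in R$ such that $x$ is divisible by each product $t_0\cdots t_n$, and every $r$ with $x\in Nr$ divides one of these products in $V$. The system $x_0=x$, $x_{n+1}t_n=x_n$ is finitely solvable in $N$, hence solvable. Then $U=\bigcup_nx_nV$ satisfies $(*)$.

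Given a chain module $U$, take $0\neq x\in U$. By Fact \ref{ziegler}(a), $x$ lies in an indecomposable summand $N$ of the hull of $U$. The projection $U\to N$ fixes $xV$ pointwise, so it is injective. Its image satisfies $(*)$ because $U$ is pure in its hull.
\end{proof}

Thus every module is elementarily equivalent to a direct sum of chain modules.

\begin{lemma}\label{axioms}
Let $U$ be a chain module with $1<|\pi(U)|<\infty$. If $M$ closes every pair closed by $U$, and $|\pi(M)|=|\pi(U)|$, then $M\equiv U$.
\end{lemma}

\begin{proof}
Write $U\equiv N$ and $M\equiv\bigoplus_iN_i$ with $N$ and the $N_i$ indecomposable pure injective. A pair that is open and finite on $N$ can be refined to a finite chain of $N$-minimal pairs. By Fact \ref{ziegler}(b), every $N_i\not\cong N$ therefore closes every pair that is finite on $N$. Applying this to $\pi$ shows that exactly one $N_i$ is isomorphic to $N$. Hence $M$ and $N$ have the same invariants.
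\end{proof}

\section{Recursive sets}\label{recur}

In this section we compute the four sets from $T_R$. We first translate between witnesses and modules.

\begin{lemma}\label{NPQ}
Let $P,Q$ be comparable primes, $\fp=P\cap Q$, and $d\neq0$ in $R_\fp$. There is a chain module $N=N(P,Q,d)$ with $\Ass N=P$, $\Div N=Q$, $Nd\neq0$ and $Nd\fp=0$.
\end{lemma}

\begin{proof}
Put $\fm=P\cup Q$. The ring $R_\fp$ is uniserial as an $R_\fm$-module. If $P\subseteq Q$, let $N$ be the image of $R_\fm$ in $R_\fp/d\fp R_\fp$. It is cyclic, so $\Div N=\fm$. The class of $d$ is non-zero and is killed by $\fp$, while elements outside $\fp$ act injectively. So $\Ass N=\fp$.

If $Q\subsetneq P$, let $N$ be $R_\fp$ modulo the image of $d\fm R_\fm$. The class of $d$ is non-zero and is killed by $\fm$, so $\Ass N=\fm$. In $R_\fm$, every element of $\fp$ is divisible by every element outside $\fp$. Hence $\fp R_\fp$ is the image of $\fp R_\fm$, and $Nd\fp=0$. As $Nd\neq0$, no element of $\fp$ acts surjectively. All other elements do, so $\Div N=\fp$.
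\end{proof}

Call $(u,v)$ \emph{exact for} $M$ if $M[u]=Mv$ and $0\neq Mv\neq M$.

\begin{lemma}\label{exact}
\textup{(a)} Let $(u,v)$ be exact for a pp-uniserial module $M$. Then $\Ass M$ and $\Div M$ are the same prime $\fp$, and $u,v\in\fp$. If $uv=0$ in $R_\fp$, then $u,v$ form an exact pair of zero divisors of $R_\fp$.

\textup{(b)} Let $V=R_\fp$ and $u,v\in\fp V$. Suppose that $v\neq0$ and $\ann(u)\subseteq vV$; this holds, for instance, if $uv\neq0$. Then $(u,v)$ is exact for $W=V/uvV$, and $\Ass W=\Div W=\fp$.
\end{lemma}

\begin{proof}
(a) We use Lemma \ref{rules}. If $s\notin\Ass M$, then $Mvs=Mv$ by (4), so $s\notin\Div M$ by (1). If $s\notin\Div M$, then $M[us]=M[u]$ by (5), so $s\notin\Ass M$ by (2). Thus $M$ is a module over $V=R_\fp$, and clearly $u,v\in\fp$. If $xu=0$ in $V$ and $x\notin vV$, then $v=xs$ with $s\in\fp V$. So $Mx\subseteq M[u]=Mxs$, contradicting (1). If $xv=0$ and $x\notin uV$, then $u=xs$ with $s\in\fp V$. So $M[xs]=Mv\subseteq M[x]$, contradicting (2).

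(b) We have $xu\in uvV$ if and only if $x\in vV+\ann(u)=vV$. So $W[u]=Wv$, which is proper and non-zero. As $W$ is cyclic, $\Div W=\fp$. Now apply (a).
\end{proof}

\begin{lemma}\label{simple}
Let $V=R_\fm$. Consider the following condition on a uniserial $V$-module $U$:
\[
Uu\neq0,\qquad 0\neq Uv\subseteq U[u],\qquad U[u]/Uv\text{ is simple}.\tag{$**$}
\]
\textup{(a)} If $U$ satisfies $(**)$, then $\Ass U=\Div U=\fm$ and $\fm\cdot\ann(u)\subseteq vV$.

\noindent\textup{(b)} If $u,v$ are non-zero elements of $\fm^2V$ and $\fm\cdot\ann(u)\subseteq vV$, then some $U$ satisfies $(**)$.
\end{lemma}

\begin{proof}
(a) An element of $\fm$ kills $U[u]/Uv$, so it acts on this quotient neither surjectively nor injectively. By Lemma \ref{rules}(4),(5) it lies in $\Ass U\cap\Div U$. Suppose that $xu=0$, $t\in\fm$ and $xt\notin vV$. Then $v=xts$ with $s\in\fm V$. Lemma \ref{rules}(1) gives $Uv\subsetneq Uxt\subsetneq Ux\subseteq U[u]$, a contradiction.

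(b) If $\ann(u)\not\subseteq vV$, then $\ann(u)/vV$ is non-zero, uniserial and killed by $\fm$. So $U=V$ works. Otherwise take $W$ as in Lemma \ref{exact}(b), and put $U=W\fm$. Then $U[u]/Uv=Wv/Wv\fm$ is simple. Write $u=u_1u_2$ and $v=v_1v_2$ with all factors in $\fm V$. As $v_1\notin vV$, we have $Wv_1u\neq0$, and so $Uu\neq0$. If $Wu_1v=0$, then $W[u_1u_2]=Wv\subseteq W[u_1]$, contrary to Lemma \ref{rules}(2). So $Uv\neq0$.
\end{proof}

For each $q=\ell^f$ with $\ell$ prime, choose effectively a monic $g_q\in\Z[X]$ of degree $f$ that is irreducible modulo $\ell$.

\begin{lemma}\label{single}
Consider the triples $(q,\pi,\tau)$ such that the sentence $\tau$ holds in some chain module $U$ with $|\pi(U)|=|R/\fm(U)|=q$. The set of these triples is r.e.\ in $T_R$.
\end{lemma}

\begin{proof}
Search for $z\in R$ and a finite set of pairs such that the following sentence $\theta$ is satisfiable and implies $\tau$ modulo $T_R$: the chosen pairs are closed, $\ell$ and $g_q(z)$ kill $\pi(M)$, and $|\pi(M)|=q$. If $U$ exists, choose $z$ with $g_q(z)\in\fm(U)$. The search then succeeds, by Lemma \ref{axioms} and compactness.

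Conversely, suppose that a direct sum of chain modules satisfies $\theta$, and let $U$ be a summand that opens $\pi$. Then $\pi(U)$ is a non-zero $R_{\fm(U)}$-module with at most $q$ elements. Moreover $\ell,g_q(z)\in\fm(U)$, so $R/\fm(U)$ contains $\F_q$. Hence $|\pi(U)|=|R/\fm(U)|=q$. The other conditions in $\theta$ pass to summands, so $U$ satisfies $\theta$ and therefore $\tau$.
\end{proof}

\begin{theorem}\label{necessity}
Each of $\CP(R)$, $\EZ(R)$, $\FP(R)$ and $\UP(R)$ is recursive in $T_R$ and has r.e.\ complement.
\end{theorem}

\begin{proof}
We reduce $\CP(R)$ and $\EZ(R)$ directly to satisfiability. Each sentence used says that one pair is open and that some others are closed. If it is satisfiable, it therefore holds in a chain module $U$.

We claim that $(a,b,c,d,u)\in\CP(R)$ if and only if the sentence
\[
M[a]=0\ \wedge\ M[c]=0\ \wedge\ Mc=M\ \wedge\ Mub=0\ \wedge\ Mu\neq Mud
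\]
is satisfiable. A witness gives the model $N(\fp,\fq,u)$. A chain model $U$ gives the witness $\fp=\Ass U$, $\fq=\fm(U)$. Here $u\neq0$ in $R_\fp$ because $Uu\neq0$ and elements outside $\fp$ act injectively.

If $uv=0$, then $(a,b,u,v)\in\EZ(R)$ if and only if
\[
M[a]=0\ \wedge\ M[u]=Mv\ \wedge\ (Mu\cap Mv)b\neq Mu\cap Mv
\]
is satisfiable. A witness gives the model $R_\fp$. For a chain model $U$, the pair $(u,v)$ is exact and $b\in\Div U$, so Lemma \ref{exact}(a) gives a witness.

Next we show that the complements of $\FP(R)$ and $\UP(R)$ are r.e. Encode a candidate witness by a map $R\to\F_q$ with kernel $\fm$ and, for $\UP(R)$, by the characteristic function of $\fp$. Being a witness is expressed by an r.e.\ list of conditions, each involving finitely many values of these maps. This is clear for being a homomorphism or a prime ideal, for $\fp\subseteq\fm$, and for $e\notin\fm^2$. The condition $u\neq0$ in $R_\fp$ says that $x\in\fp$ whenever $xu=0$. Given that $v\neq0$ in $R_\fm$, the inclusion $\fm\cdot\ann(u)\subseteq vR_\fm$ fails exactly when there are equations $xu=0$ and $\gamma v=xts$ in $R$ with $t,s\in\fm$ and $\gamma\notin\fm$. By K\"onig's lemma, there is no witness if and only if finitely many of the conditions are contradictory. This is an r.e.\ property.

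It remains to show that the two sets are r.e.\ in $T_R$. By Lemma \ref{single}, it suffices to prove the following two statements. In both, $U$ ranges over the chain modules for which $\fm=\fm(U)$ is a $q$-point, and $V=R_\fm$.
\begin{enumerate}
\item[(i)] $(q,d,u,v)\in\FP(R)$ if and only if there is $U$ such that $d\in\Ass U$, $Uu\neq0$, $Uv\neq0$, and one of $Uuv$, $U/Uu$, $U/Uv$, $U[u]/(U[u]\cap Uv)$ is simple.
\item[(ii)] $(q,d,e,a,b,u)\in\UP(R)$ if and only if there is $U$ such that $d\in\Div U$, $a\notin\Ass U$, $b\in\Ass U$, $Uu\neq0$, $Ue\neq0$, and $U/Ue$ is simple.
\end{enumerate}
Note that if $U/Ue$ is simple and $Ue\neq0$, then $U\cong V/I$ with $I\subsetneq eV$, and so $\fm V=eV\neq0$.

(i) Given $U$, we check that $\fm\cdot\ann(u)\subseteq vV$. If $Uuv$ is simple, then $uv\neq0$ in $V$, so $\ann(u)\subseteq vV$. If $U/Uu$ or $U/Uv$ is simple, then $u$ or $v$ generates $\fm V$, and the inclusion is clear. In the last case use Lemma \ref{simple}(a). Conversely, let $\fm$ be a witness. If $uv\neq0$ in $V$, take $U=V/uv\fm V$. Otherwise $u,v\in\fm$. If one of them generates $\fm V$, take $U=V$. If neither does, use Lemma \ref{simple}(b).

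(ii) Given $U$, the primes $\Ass U\subseteq\fm$ are a witness. Conversely, let $\fp\subseteq\fm$ be a witness. Then $e\neq0$ in $R_\fp$, since $e$ is a unit there unless $\fp=\fm$. Let $w\in\{u,e\}$ be a multiple of both $u$ and $e$ in $V$, and take $U=N(\fp,\fm,w)$.
\end{proof}

\section{Reducing to annihilators and pairs of primes}\label{reduce}

We now examine what determines the pairs that a chain module opens. For comparable primes $P,Q$, let $\Delta(P,Q)$ be the set of sentences saying that $\Ass M=P$ and $\Div M=Q$. Its models are modules over $R_{P\cup Q}$. Put
\[
\Omega(P,Q,d)=\Delta(P,Q)\cup\{Md\neq0\}\cup\{Mdt=0:t\in P\cap Q\}.
\]
The \emph{outline} of a chain module $U$ is
\[
\Out(U)=\Delta(\Ass U,\Div U)\cup\{Ma=0:Ua=0\}\cup\{Md\neq0:Ud\neq0\}.
\]

Let $M$ be a pp-uniserial module over $V=R_\fm$. By Fact \ref{arith}, every pp-subgroup of $M$ has the form $Ma$ or $M[b]$. Moreover, an inclusion $\phi(M)\subseteq\psi(M)$ is equivalent to a positive Boolean combination of inclusions between such subgroups, and this combination depends only on $\phi,\psi$ and $V$. This reduction is in the spirit of \cite[\S4]{GLPT} and \cite[\S4]{GLT}.

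\begin{lemma}\label{compare}
Let $U$ be a chain module and $M$ a pp-uniserial model of $\Out(U)$. Suppose that $M[u]\subseteq Mv$ whenever $(u,v)$ is exact for $U$. Then $M$ closes every pair closed by $U$. If also $M[u]\not\subseteq Mv$ whenever $U[u]\not\subseteq Uv$, then $M$ and $U$ close the same pairs.
\end{lemma}

\begin{proof}
Any two elements of $R_{\fm(U)}$ are comparable under divisibility. So by Lemma \ref{rules}(1)--(3), the outline decides all statements
\[
Ma\subseteq Mc,\qquad M[b]\subseteq M[d],\qquad Ma\subseteq M[d],\qquad M[u]\subsetneq Mv.
\]
If $U[u]=Uv$ but $(u,v)$ is not exact, then $u\notin\Ass U$ or $v\notin\Div U$, and $M[u]\subseteq Mv$ is trivial. Hence every inclusion between subgroups $Ua$, $U[b]$ persists in $M$. Under the extra hypothesis, so does every non-inclusion.
\end{proof}

\begin{lemma}\label{rigid}
Let $(u,v)$ be exact for a pp-uniserial module $M$. Put $\fp=\Ass M$ and $V=R_\fp$.
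\begin{enumerate}
\item If $u=u's$ in $V$, then $M[u']=Mvs$. If $v=v's$, then $M[us]=Mv'$. Moreover $\ann_VM=uvV$.
\item The set of pairs closed by $M$ depends only on $\fp,u,v$.
\item If there is an $M$-minimal pair, then $\fp V$ is not idempotent.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $u=u's$. As $Mu's\neq0$, each $x\in M[u']$ has the form $ys$, and then $y\in M[u]=Mv$. Let $v=v's$. If $x\in M[us]$, then $xs\in Mv's$, so $x\in Mv'+M[s]=Mv'$ by Lemma \ref{rules}(3). The reverse inclusions follow from $Muv=0$. An element $b\notin uvV$ either divides $u$, or equals $us$ with $v=v's$ and $v'\in\fp V$. In both cases the formulae just proved give $M[b]\neq M$.

(2) By (1), each $M[b]$ equals $Mc$ for some $c$ depending only on $V,u,v,b$. By (1) and Lemma \ref{rules}(1), $Mc\subseteq Mc'$ if and only if $c\in c'V+uvV$.

(3) Suppose that $\fp V$ is idempotent. All pp-subgroups have the form $Mc$, so a minimal pair has the form $Mc\supsetneq Mct_1t_2$ with $t_1,t_2\in\fp V$. By Lemma \ref{rules}(1) and minimality, $Mct_1=Mct_1t_2$, and hence $Mct_1=0$. So $Mc$ is the least non-zero pp-subgroup. In particular $Mc=Mvs$ for some $s\notin uV$. Write $u=u_1u_2s$ with $u_1,u_2\in\fp V$. Then $0\neq M[u_1]\subsetneq M[u_1u_2]=Mc$ by Lemma \ref{rules}(2), a contradiction.
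\end{proof}

\begin{lemma}\label{omega}
Let $U$ be a chain module, $P=\Ass U$ and $Q=\Div U$.
\begin{enumerate}
\item Every finite subset of $\Out(U)$ follows, modulo $T_R$, from $\Omega(P,Q,d)$ for some $d$ with $Ud\neq0$. Any such $d$ is non-zero in $R_{P\cap Q}$.
\item If $Ud\neq0$ and $U[u]\not\subseteq Uv$, then $M[u]\not\subseteq Mv$ for every pp-uniserial model $M$ of $\Omega(P,Q,d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\fm=\fm(U)$ and $V=R_\fm$. Suppose that $Ud\neq0$. If $Udt=0$, then $t$ acts neither injectively nor surjectively, so $t\in P\cap Q$. This shows that $d\neq0$ in $R_{P\cap Q}$ and that $\ann_VU\subseteq d(P\cap Q)V$. So $\Omega(P,Q,d)$ implies $Ma=0$ for all $a\in\ann U$. For (1), it remains to choose $d$ so that it is a multiple in $V$ of the finitely many $d'$ for which $Md'\neq0$ is required. One of these $d'$ will do, or $d=1$ if there are none.

In (2) we have $u\in P$, $v\in Q$ and $Uuv=0$. Hence $Muv=0$. Suppose that $M[u]\subseteq Mv$. Then $(u,v)$ is exact for $M$, so $P=Q=\fm$. Choose $x\in U[u]\setminus Uv$ and $y\in U$ with $yd\neq0$. As $U$ is uniserial, we may assume that $x=yr$ with $r\in V$. Since $x\notin Uv$, we have $v=rs$ with $s\in\fm V$. Since $yru=0\neq yd$, we have $ru\in d\fm V$, and so $Mru=0$. Thus $Mr\subseteq M[u]=Mrs\neq0$, contradicting Lemma \ref{rules}(1).
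\end{proof}

\section{Preparatory lemmas}\label{prep}

Our certificates will be finite subsets of the following theories. Over valuation domains, the modules behind (S3) and (S4) are those found in \cite[\S7]{PPT} and used in \cite[\S5]{GLT}.

\begin{definition}\label{standard}
A \emph{standard theory} is a set of sentences of one of the following kinds. In \textup{(S3)--(S5)}, $\fm$ is a maximal ideal with $|R/\fm|=q<\infty$.
\begin{enumerate}
\item[(S1)] $\Omega(P,Q,d)$, where $P,Q$ are comparable primes and $d\neq0$ in $R_{P\cap Q}$.
\item[(S2)] $\Delta(\fp,\fp)\cup\{M[u]=Mv\}$, where $u,v\in\fp$. We require either that $uv\neq0$ in $R_\fp$, or that $uv=0$ in $R$ and $u,v$ form an exact pair of zero divisors of $R_\fp$.
\item[(S3)] $\Omega(\fm,\fm,d)\cup\{|Md|=q\}$, where $d\neq0$ in $R_\fm$.
\item[(S4)] $\Delta(\fm,\fm)\cup\{Mu\neq0,\ Mv\neq0,\ Muv=0,\ |M[u]/Mv|=q\}$. Here $u=u_1u_2$ and $v=v_1v_2$ with all factors in $\fm$, both $u$ and $v$ are non-zero in $R_\fm$, and $\fm\cdot\ann(u)\subseteq vR_\fm$.
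\item[(S5)] $\Omega(\fp,\fm,d)\cup\{|M/Me|=q\}$ or $\Omega(\fm,\fp,d)\cup\{|M[e]|=q\}$, where $e\in\fm\setminus\fm^2$, $\fp\subseteq\fm$ is prime, and $d\neq0$ in $R_\fp$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{conditions}
In the definition of any of the four sets, replace the conditions on $a,b,c,d$ by an arbitrary finite list of conditions $r\in\mathfrak x$ and $r\notin\mathfrak x$, where $\mathfrak x$ ranges over the primes of the witness. For $\FP(R)$ and $\UP(R)$, require also that $|R/\fm|=q$. The resulting set is r.e.\ in the original one.
\end{lemma}

\begin{proof}
Suppose that the list for $\mathfrak x$ is $b_1,\ldots,b_k\in\mathfrak x$ and $a_1,\ldots,a_l\notin\mathfrak x$. We may assume that $k\geq1$, by adding $0$. If $\mathfrak x$ satisfies the list, then some $b\in\{b_1,\ldots,b_k\}$ divides all the $b_i$ in $R_{\mathfrak x}$. So there are equations $\gamma b_i=br_i$ in $R$ with $\gamma\notin\mathfrak x$. The two conditions $b\in\mathfrak x$ and $\gamma a_1\cdots a_l\notin\mathfrak x$ hold, and for any prime they imply the whole list. We may therefore search through all such systems of equations and consult the original set.

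For a $q$-point $\fm$, we have $r\notin\fm$ if and only if $1-r^{q-1}\in\fm$. Also $r_1,\ldots,r_k\in\fm$ if and only if $1-\prod_i(1-r_i^{q-1})\in\fm$. So any list reduces to one condition $d\in\fm$. Finally, $|R/\fm|=q$ if and only if $g_q(z)\in\fm$ for some $z\in R$, and we search for $z$.
\end{proof}

\begin{lemma}\label{enumerate}
Every standard theory holds in a chain module. The set of finite subsets of standard theories is r.e.\ in the join of the four sets.
\end{lemma}

\begin{proof}
Lemma \ref{exact}(b) gives a model of (S2), and Lemma \ref{simple} gives a model of (S4). Lemma \ref{NPQ} gives models $N$ of the others. Indeed, the module $Nd$, $N/Ne$ or $N[e]$ in question is non-zero, uniserial and killed by $\fm$, so it has $q$ elements.

Fix the kind of theory and the values of $q,d,e,u,v,u_i,v_i$. Whether a given finite set of sentences is contained in the theory depends on finitely many conditions of membership and non-membership in its primes. By Lemma \ref{conditions}, the existence of suitable primes is r.e.\ in $\CP(R)$ for (S1), in $\CP(R)$ and $\EZ(R)$ for (S2), in $\FP(R)$ for (S3) and (S4), and in $\UP(R)$ for (S5). For (S3) one uses the pair $(u,v)=(d,1)$.
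\end{proof}

The next two propositions show that there are enough standard theories.

\begin{proposition}\label{open}
Let $U$ be a chain module and $\pi_1,\ldots,\pi_k$ pp-pairs. There is a standard theory all of whose pp-uniserial models open the same $\pi_i$ as $U$.
\end{proposition}

\begin{proof}
Suppose that some $(u,v)$ is exact for $U$, and put $\fp=\Ass U$. If $uv=0$ in $R_\fp$, multiply $u$ by an element outside $\fp$ so that $uv=0$ in $R$. By Lemma \ref{exact}(a), $U$ satisfies a standard theory (S2). By Lemma \ref{rigid}(2), this theory is as required.

Suppose that no pair is exact for $U$. By Lemma \ref{compare} and compactness, the statement of which $\pi_i$ are open follows, modulo $T^{\mathrm u}_R$, from a finite subset of $\Out(U)$ and some sentences $M[u]\not\subseteq Mv$ true in $U$. By Lemma \ref{omega}, all of these follow from a standard theory (S1).
\end{proof}

\begin{proposition}\label{finite}
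Let $U$ be a chain module with a finite invariant greater than $1$, and let $\sigma$ be a sentence true in $U$. Then some standard theory implies $\sigma$ modulo $T^{\mathrm u}_R$.
\end{proposition}

\begin{proof}
Put $P=\Ass U$, $Q=\Div U$, $\fm=\fm(U)$ and $V=R_\fm$. As $V$ has a finite non-zero module, $\fm$ is maximal and $q=|R/\fm|$ is finite. Note that every $V$-module with $q$ elements is simple.

\smallskip\noindent
\textbf{Case 1: $\fm V=eV\neq0$, with $e\in R$.}
Let $\rho$ be the sentence $|M/Me|=q$ if $Q=\fm$, and $|M[e]|=q$ otherwise. It holds in $U$. Let $M$ be a pp-uniserial model of $\Out(U)\cup\{\rho\}$. We show that $M\equiv U$.

Suppose that $(u,v)$ is exact for $U$. Then $P=Q=\fm$, and $v=v'e$ for some $v'\in V$. We have $U[u]=Uv\subsetneq Uv'$, so $Uuv=0\neq Uuv'$. Hence $Mv\subseteq M[u]\subsetneq Mv'$. But $Mv'/Mv$ is a quotient of the simple module $M/Me$. So $M[u]=Mv$. Lemmas \ref{compare} and \ref{axioms} now give $M\equiv U$.

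By compactness and Lemma \ref{omega}(1), $\sigma$ follows from some $\Omega(P,Q,d)\cup\{\rho\}$ of kind (S5).

\smallskip\noindent
\textbf{Case 2: $\fm V$ is idempotent.}
Every finite $V$-module is now killed by $\fm$. So $U$ has a simple quotient of pp-subgroups, and by Lemma \ref{rigid}(3) no pair is exact for $U$. By Lemmas \ref{compare} and \ref{axioms}, it suffices to find a standard theory (S3) or (S4) that is true in $U$ and implies $\Out(U)$ modulo $T^{\mathrm u}_R$.

Every pp-subgroup of $U$ is some $Ua$ or $U[b]$. We have
\[
Ua/Uat\cong U/(Ut+U[a]),\qquad U[dt]/U[d]\cong Ud\cap U[t],
\]
and $Ua/U[d]\cong Uad$ when $U[d]\subseteq Ua$. The first of these is $U[0]/Ut$ or is isomorphic to $Ua$. The second is $Ud$ or $U[t]/U0$. Hence either some $Ud$ is simple, or some $U[u]/Uv$ with $Uv\subseteq U[u]$ is simple.

\smallskip\noindent
\textbf{Subcase 2.1: some $Ud$ is simple.}
Then $Ud\fm=0\neq Ud$, so $P=Q=\fm$ and $U$ satisfies (S3). Every model of this theory has annihilator $d\fm V$ in $V$, and so satisfies $\Out(U)$.

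\smallskip\noindent
\textbf{Subcase 2.2: no $Ud$ is simple, and $U[u]/Uv$ is simple.}
Here $u\in P$ and $v\in Q$. After multiplying by units of $V$, we may assume that $u=u_1u_2$ and $v=v_1v_2$ with all factors in $\fm$.

If $Uv=0$, then $U[u]$ is simple, so $P=\fm$ and $U[u_1]=U[u]$. Lemma \ref{rules}(2) gives $Uu_1=0$, so $U=U[u]$ is simple, which is excluded. If $Uu=0$, then $U/Uv$ is simple, so $Q=\fm$ and $Uv_1=Uv$. Lemma \ref{rules}(1) gives $Uv=0$, which we have just ruled out. So $U$ satisfies $(**)$. By Lemma \ref{simple}(a), it satisfies a standard theory (S4).

It remains to show that every pp-uniserial model $M$ of this theory has annihilator $uvV$ in $V$. Let $a\notin uvV$. If $a$ divides $u$, then $Ma\neq0$. Otherwise $a=ua'$ and $v=a's_1s_2$ with $s_1,s_2\in\fm V$. Then $Mv\subsetneq Ma's_1\subsetneq Ma'$ by Lemma \ref{rules}(1). As $M[u]/Mv$ is simple, $Ma'\not\subseteq M[u]$. That is, $Ma\neq0$.
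\end{proof}

\section{The main theorem}\label{mainsec}

\begin{theorem}\label{main}
Let $R$ be a recursive arithmetical ring. Then $T_R$ is Turing equivalent to the join of $\CP(R)$, $\EZ(R)$, $\FP(R)$ and $\UP(R)$. In particular, $T_R$ is decidable if and only if these four sets are recursive.
\end{theorem}

\begin{proof}
One direction is Theorem \ref{necessity}. For the other, the unsatisfiable sentences are r.e., so it suffices to enumerate the satisfiable ones using the four sets as an oracle.

Given a sentence $\sigma$, search for a proof from $T_R$ that it is equivalent to a Boolean combination of sentences $|\pi_i|\geq n$, where $1\leq i\leq k$ and $n\leq B$ for some $B\geq2$. Call
\[
\bigl(\min(|\pi_i(M)|,B)\bigr)_{i\leq k}\in\{1,\ldots,B\}^k
\]
the \emph{profile} of $M$. It determines effectively whether $M$ satisfies $\sigma$. The profile of a direct sum is the coordinatewise product of the profiles of the summands, truncated at $B$, and it is attained by a finite subsum. By Fact \ref{BM} and Lemma \ref{chain}, the profiles of modules are therefore the finite truncated products of profiles of chain modules, the empty product included.

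Using Lemma \ref{enumerate}, run through all finite subsets $\theta$ of standard theories and all proofs from $T^{\mathrm u}_R\cup\theta$. List a tuple $w$ in either of two situations:
\begin{enumerate}
\item the proof shows that the profile is $w$;
\item $w\in\{1,B\}^k$, and the proof shows that the open $\pi_i$ are exactly those with $w_i=B$.
\end{enumerate}
Each $\theta$ holds in a chain module $N$. So every listed tuple is a profile, namely that of $N$ or of $N^{(\omega)}$. Conversely, the profile of every chain module $U$ is listed. If $U$ has a finite invariant greater than $1$, this follows from Proposition \ref{finite} and compactness. Otherwise it follows from Proposition \ref{open} and compactness.

Hence $\sigma$ is satisfiable if and only if some finite truncated product of listed tuples makes it true. This is r.e.\ in the oracle, uniformly in $\sigma$.
\end{proof}

Recall from \cite{GLPT} that $(a,b,c,d)\notin\DPR(R)$ if and only if there are primes $\fp,\fq$ with $\fp+\fq\neq R$, $a\notin\fp$, $b\in\fp$, $c\notin\fq$ and $d\in\fq$. In an arithmetical ring, $\fp+\fq\neq R$ means that $\fp$ and $\fq$ are comparable. Let $\Pt(R)$ be the set of $(q,d)$ such that some ring homomorphism $R\to\F_q$ sends $d$ to $0$.

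\begin{theorem}\label{prufer}
Let $R$ be a recursive Pr\"ufer domain. Then $T_R$ is Turing equivalent to the join of $\DPR(R)$, $\Pt(R)$ and $\UP(R)$. The last set is empty if $\fm=\fm^2$ for every maximal ideal $\fm$ with finite residue field.
\end{theorem}

\begin{proof}
The set $\EZ(R)$ is empty. We have $(q,d,u,v)\in\FP(R)$ if and only if $uv\neq0$ and $(q,d)\in\Pt(R)$. Next, $(a,b,c,d)\notin\DPR(R)$ if and only if $(a,b,c,d,1)$ or $(c,d,a,b,1)$ lies in $\CP(R)$. Finally, $(a,b,c,d,u)\in\CP(R)$ if and only if $u\neq0$ and $(ac,b,c,d)\notin\DPR(R)$. For the last equivalence, note that if the primes provided by $\DPR(R)$ satisfy $\fq\subseteq\fp$, then $(\fp,\fp)$ is a witness.
\end{proof}

The last sentence of Theorem \ref{prufer} covers the domains with dense value groups studied in \cite{GLT}. We turn to valuation rings.

\begin{theorem}\label{valuation}
A recursive valuation ring $V$ has decidable theory of modules if and only if its prime radical relation is recursive.
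\end{theorem}

\begin{proof}
We have $a\notin\rad(bV)$ if and only if $(a,b,1,0,1)\in\CP(V)$, which gives necessity. Assume that the relation is recursive. Then the maximal ideal $\fm$ is recursive. So is divisibility: search for $r$ with $b=ar$ or $a=br$, and in the second case note that $a$ divides $b$ exactly when $b=0$ or $r\notin\fm$. By Theorems \ref{necessity} and \ref{main}, it suffices to show that the four sets are r.e. The algorithms may use finitely many fixed elements of $V$.

\smallskip\noindent
\emph{The set $\CP(V)$.} Taking the largest primes that avoid $ac$ and $c$, we see that $(a,b,c,d,u)\in\CP(V)$ if and only if
\[
c\notin\rad(dV),\qquad ac\notin\rad(bV),\qquad u(ac)^n\neq0\text{ for all }n.
\]
So we must enumerate the pairs $(u,s)$ such that $us^n\neq0$ for all $n$. This property holds if there is $t$ with $ut\neq0$ and $s\notin\rad(tV)$, since then every $s^n$ divides $t$. We enumerate these pairs.

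For any remaining pair with the property, every $t$ with $ut\neq0$ divides a power of $s$. Then $s$ is regular (not a zero divisor). Indeed, suppose that $ws=0$ and $w\neq0$. As $us\neq0$, we have $w=ut$ for some $t$. Then $t$ divides some $s^n$, and $us^{n+1}=0$, a contradiction. It follows that the regular elements are exactly the divisors of powers of $s$. So if there are any remaining pairs, the set of regular elements is recursive, and we also enumerate all $(u,s)$ with $u\neq0$ and $s$ regular.

\smallskip\noindent
\emph{The set $\EZ(V)$.} Let $\fp$ be a witness for $(a,b,u,v)$. Suppose first that some $w\neq0$ vanishes in $V_\fp$. Then $w=vw'$ for some $w'$, and $u=w't$ for some $t$, because $uv=0$. As $w'\in uV_\fp$, we have $t\notin\fp$. So $v=v't$ for some $v'$, and $uv'=w\neq0$.

Conversely, suppose that $uv=0$, $v=v't$ and $uv'\neq0$. Then $\ann(u)\subseteq v'V$. By Lemma \ref{exact}, any prime $\fp'$ with $b,u,v\in\fp'$, $at\notin\fp'$ and $v\neq0$ in $V_{\fp'}$ is a witness. Using $\CP(V)$ and Lemma \ref{conditions}, we can therefore enumerate a subset of $\EZ(V)$ containing all tuples with a witness of this first kind.

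Suppose next that $V\to V_\fp$ is injective. By Lemma \ref{exact}, $\fp$ is the set $\fz$ of zero divisors of $V$. If this case occurs at all, fix an exact pair of zero divisors $u_0,v_0\in V$ of $V_\fz$. Then $r\notin\fz$ if and only if $v_0=v'r$ for some $v'$ with $u_0v'=0$. So $\fz$ and its complement are r.e., and hence recursive. It follows that divisibility in $V_\fz$ is recursive. Lemma \ref{rigid}(1), applied to the module $V_\fz$, computes a generator of the annihilator of any element. So we can decide whether $\fz$ is a witness.

\smallskip\noindent
\emph{The sets $\FP(V)$ and $\UP(V)$.} We may assume that $V/\fm$ is finite. For $\FP(V)$ we must recognize when $\fm\cdot\ann(u)\subseteq vV$, for non-zero $u,v$. This holds if $uv\neq0$, so let $uv=0$. If $\fm=eV$, write $u=u'e$ and $v=v'e$. The inclusion is then equivalent to $\ann(u)\subseteq v'V$, and hence to $u'v'\neq0$. If $\fm=\fm^2$, the inclusion is equivalent to $\ann(u)=vV$. Either this never happens, or we fix one such pair and compute annihilators by Lemma \ref{rigid}(1).

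Finally, $\UP(V)$ is empty unless $\fm=e_0V\neq0$. In that case $e\in\fm\setminus\fm^2$ means $eV=e_0V$, and the condition on $\fp$ says that $(a,b,1,0,u)\in\CP(V)$.
\end{proof}

\section{Examples}\label{examples}

Fix an r.e.\ set $E$ of positive integers that is not recursive. Let $s(n)$ be the stage at which $n$ is enumerated into $E$, with $s(n)=\infty$ if $n\notin E$.

\begin{theorem}\label{domains}
\textup{(a)} There is a recursive B\'ezout domain containing $\Q$ whose prime radical relation is recursive, but for which $\CP(R)$, and hence $\DPR(R)$, is not recursive.

\textup{(b)} There is a recursive B\'ezout domain for which $\CP(R)$ and $\FP(R)$ are recursive and the theory of modules of size $n$ is decidable uniformly in $n$, but $\UP(R)$ is not recursive.

In both cases $T_R$ is undecidable.
\end{theorem}

\begin{proof}
We code $E$ into archimedean classes; compare the example of an undecidable presentation in \cite{Gre15}. Let $G=\bigoplus_{n\geq0}B_n$, where $B_n$ is free abelian on $x_n,y_n$. For an irrational $\alpha>0$, the order of \emph{slope} $\alpha$ on $B_n$ makes $ix_n+i'y_n$ positive when $i+i'\alpha>0$. The order of slope $\infty$ is the lexicographic one, with $x_n,y_n$ positive and $y_n$ dominant.

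For $j\in\N\cup\{\infty\}$ we define an order $<_j$ on $G$, lexicographic with respect to a ranking of the blocks. For $n\geq1$, the block $B_n$ has slope $s(n)+\sqrt2$ if $s(n)$ is finite and at most $j$, and slope $\infty$ otherwise. The remaining data are as follows.
\begin{itemize}
\item[(a)] $B_0$ has slope $j+\sqrt2$, read as $\infty$ for $j=\infty$. The ranking is $B_0\ll B_1\ll\cdots$. Put $F=\Q$.
\item[(b)] $B_0$ has slope $\infty$. For finite $j$ the ranking is
\[\cdots\ll B_{j+2}\ll B_{j+1}\ll B_0\ll B_1\ll\cdots\ll B_j,\]
and for $j=\infty$ it is $B_0\ll B_1\ll\cdots$. Put $F=\F_2$.
\end{itemize}
If $g\in B_0+\cdots+B_k$ has coefficients of absolute value at most $k$, then the sign of $g$ is the same for all $j\geq k$.

Let $K$ be the fraction field of the group algebra $F[G]$, with monomials $X^g$. Let $v_j$ be the valuation on $K$ that assigns to a non-zero element of $F[G]$ the $<_j$-least element of its support. Its valuation ring $V_j$ has residue field $F$. Given finitely many non-zero elements of $K$, we can compute $k$ such that their values lie in $B_0+\cdots+B_k$ and are, together with their signs, the same for all $j\geq k$. Hence $R=\bigcap_jV_j$ is a recursive subring of the recursive field $K$.

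To see that $R$ is B\'ezout we use a classical device (see \cite{Ro}). For $a,b\in K^\times$ put $h=a^2+ab+b^2$ and $h'=a^3+a^2b+b^3$. These forms have no non-trivial zero over $F$. So $v_j(h)=2\mu_j$ and $v_j(h')=3\mu_j$, where $\mu_j=\min(v_j(a),v_j(b))$. Since
\[
\frac{h'}{h}=a\cdot\frac{a^2+ab}{h}+b\cdot\frac{b^2}{h},
\]
we get $aR+bR=(h'/h)R$. Thus $R$ is B\'ezout with fraction field $K$. Its localization at the centre $\fm_j$ of $v_j$ is $V_j$, and $R/\fm_j=F$. For a non-unit $a$, the set $\{j:a\in\fm_j\}$ is non-empty and clopen in the compact space $\N\cup\{\infty\}$. Taking greatest common divisors, we see that every proper ideal lies in some $\fm_j$. So the $\fm_j$ are all the maximal ideals.

For non-zero $a,b\in R$, the relation $a\notin\rad(bV_j)$ says that $v_j(b)>_jNv_j(a)$ for all $N\in\N$. It is decidable uniformly in finite $j$. For $j\geq k$ it does not depend on $j$, with one exception. This occurs when $v_j(a)$ and $v_j(b)$ have the same leading block $B_n$, and $v_j(b)$ involves $y_n$ while $v_j(a)$ does not. The relation then holds exactly when $B_n$ has slope $\infty$ in $<_j$. If $n\geq1$ and it holds for some $j\geq k$, it therefore holds for $j=k$. The cases $a=0$ and $b=0$ are trivial. Recall also that, for $u\neq0$, we have $(a,b,c,d,u)\in\CP(R)$ if and only if some $j$ satisfies both $c\notin\rad(dV_j)$ and $ac\notin\rad(bV_j)$.

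(a) We have $a\notin\rad(bR)$ if and only if $a\notin\rad(bV_j)$ for some $j$. In the exceptional situation with $n=0$, this holds with $j=\infty$. Otherwise it suffices to test $j\leq k$. So the prime radical relation is recursive. On the other hand, $X^{x_0}\notin\rad(X^{y_0}V_j)$ only for $j=\infty$. Hence, for $n\geq1$,
\[
(X^{x_n},X^{y_n},X^{x_0},X^{y_0},1)\in\CP(R)\iff n\notin E.
\]

(b) Now $B_0$ always has slope $\infty$. So every relation $a\notin\rad(bV_j)$ that holds for some $j\geq k$ holds for $j=k$, and $\CP(R)$ is recursive. Also $(q,d,u,v)\in\FP(R)$ if and only if $q$ is even, $uv\neq0$ and $d$ is not a unit. This is decidable. For finite $j$ the order $<_j$ has no least positive element, so $\fm_j=\fm_j^2$. On the other hand $t=X^{x_0}$ generates $\fm_\infty V_\infty$. Hence, for $n\geq1$,
\[
(2,0,t,X^{x_n},X^{y_n},1)\in\UP(R)\iff n\notin E.
\]

Every finite module is a direct sum of modules $R/\fm_j\cong\F_2$, with $j$ finite, and $R/\fm_\infty^i\cong\F_2[t]/(t^i)$; see \cite[Lemma 3.1]{GLT}. The quotient maps from $R$ are uniformly computable, because the valuations are. Given a sentence, we can compute $k$ such that each scalar in it has the same residue modulo $\fm_j$ for all $j\geq k$. So, to test the sentence in all modules of size $n$, we need only test it in a computable finite list of finite structures.

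Undecidability of $T_R$ in both cases follows from Theorem \ref{necessity}.
\end{proof}

Gregory \cite{Gre23} proves that, for a recursive Pr\"ufer domain, $\DPR(R)$ is recursive exactly when inclusions between Ziegler basic open sets are decidable. She also proves that $\EPP(R)$ is recursive exactly when the theory of modules of size $n$ is decidable uniformly in $n$. The ring in (b) thus has both properties, and by her main theorem $X(R)$ is not recursive for it.

\begin{theorem}\label{independent}
For each of $\CP$, $\EZ$, $\FP$ and $\UP$ there is a recursive B\'ezout ring for which that set is not recursive and the other three are.
\end{theorem}

\begin{proof}
For $\CP$ and $\UP$, use Theorem \ref{domains}. The set $\EZ(R)$ is empty for a domain, and $\FP(R)$ and $\UP(R)$ are empty when $\Q\subseteq R$.

For the other two, let $F\subseteq A\subseteq A'$ be one of the chains
\[
\Q\subseteq\Q[t^2]\subseteq\Q[t]/(t^3),\qquad\qquad \F_2\subseteq\F_2\subseteq\F_4,
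\]
where $\Q[t^2]$ denotes the subring generated by the class of $t^2$. The sequences $(r_n)_{n\geq1}$ in $A'$ that are eventually constant with value in $F$ form a recursive ring. Let $R$ be the subring defined by requiring $r_n\in A$ for $n\notin E$. It is r.e., so listing it without repetition makes it a recursive ring. It is a directed union of finite products of valuation rings, and hence is B\'ezout.

All primes of $R$ are maximal. There is one for each $n$, with localization $A'$ if $n\in E$ and $A$ if $n\notin E$. There is one more, with localization $F$. Membership of a tuple in $\CP(R)$ depends only on which coordinates of its entries are zero and which are units. So $\CP(R)$ is recursive. Let $\epsilon_n(r)$ be the sequence with $r$ in position $n$ and $0$ elsewhere.

For the first chain, $\FP(R)$ and $\UP(R)$ are empty. The annihilator of $t^2$ is $t^2A$ in $A$, but is $tA'$ in $A'$. So $(1,0,\epsilon_n(t^2),\epsilon_n(t^2))\in\EZ(R)$ if and only if $n\notin E$.

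For the second chain, all localizations are fields, so $\EZ(R)$ and $\UP(R)$ are empty. Here $(2,0,\epsilon_n(1),1)\in\FP(R)$ if and only if $n\notin E$.
\end{proof}

\end{document}
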